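\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\grM}{\mathfrak M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Sums of powers in short intervals]{Sums of three cubes, and of higher powers,\\ in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every interval $(N,N+N^{1/9+\eps}]$ contains a sum of three positive cubes. This improves the exponent $17/108$ obtained by Daniel in 1997, and the mean square of the gaps is improved accordingly. For four biquadrates we replace Ghidelli's exponent $0.2477\ldots$ by $111/512=0.2167\ldots$, and there are similar conclusions for $s$ powers of degree $k$ whenever $3\le s\le k$. For five biquadrates, every positive exponent is admissible.
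\end{abstract}
\maketitle

\section{Introduction}
The sums of three positive cubes are believed to make up a positive proportion of the natural numbers. Davenport \cite{Dav} showed that there are $\gg N^{47/54-\eps}$ of them up to $N$, and Vaughan \cite{Vau85} raised the exponent to $8/9-\eps$. After the introduction of smooth numbers and $p$-adic differencing, it now stands a little above $0.917$ (Wooley \cite{Woo}). Such bounds leave open the possibility that the numbers counted are huddled in a few short intervals, and much less is known about their spacing. Subtracting the largest available cube three times shows that the gaps near $N$ are $O(N^{8/27})$. Daniel \cite{Dan} proved that almost all intervals of length $N^{17/108+\eps}$ contain a sum of three cubes, and we know of no later improvement. Br\"udern and Wooley \cite{BW} have treated sums of two $k$-th powers, and Ghidelli \cite{Ghi} obtained the exponent $4059/16384$ for four biquadrates. Our purpose is to shorten the intervals of Daniel and Ghidelli, and to treat three or more powers of any degree.

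Let $E_{s,k}(N,Z)$ count the integers $n\in(N,2N]$ such that no sum of $s$ positive $k$-th powers lies in $(n,n+Z]$. For $s\ge3$ and $k\ge3$, put
\begin{equation}\label{1.1}
r=\min\{s,k-1\},\qquad
\sigma=\max\Bigl\{2^{2-k},\frac1{r^2-r+1}\Bigr\},\qquad
\theta=1-\frac{1-\sigma}{k},
\end{equation}
and then
\begin{equation}\label{1.2}
\tau=1+\theta+\dots+\theta^{s-3}+2\theta^{s-2},\qquad
\gamma=\gamma(s,k)=1-\tau/k.
\end{equation}

\begin{theorem}\label{T1}
Let $s\ge3$ and $k\ge3$, and assume that $s\le k$ or $\gamma>1/k$. Then, uniformly for $Z\ge1$,
\[
E_{s,k}(N,Z)\ll N^{1+\gamma+\eps}Z^{-1}.
\]
In particular, $E_{3,3}(N,Z)\ll N^{10/9+\eps}Z^{-1}$.
\end{theorem}

Thus almost all intervals of length $N^{\gamma+\eps}$ contain a sum of the desired kind. In the two cases studied previously, the comparison is
\[
\gamma(3,3)=\tfrac19=\tfrac{12}{108}<\tfrac{17}{108},\qquad
\gamma(4,4)=\tfrac{111}{512}=\tfrac{3552}{16384}<\tfrac{4059}{16384}.
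\]
For cubes, the theorem is a local form of Vaughan's lower bound $N^{8/9-\eps}$, which it implies. Ghidelli \cite[\S1]{Ghi} suggested that, in general, one might be able to reach the exponent
\[
1-\frac{1+\theta_0+\dots+\theta_0^{s-1}}{k},\qquad\text{where}\quad
\theta_0=1-\frac{1-2^{2-k}}{k}.
\]
Since $\theta_0\le\theta<1$, our exponent is strictly smaller whenever the theorem applies. For example, when $k\ge5$ we have $\gamma(3,k)=1-3/k+12/(7k^2)$, whereas the suggested exponent is $1-3/k+3/k^2+O(k^{-3})$. No exponent below $1-s/k$ is possible, since there are only $O(N^{s/k})$ sums up to $N$. For $s\le k$ this last value is presumably the truth, and Theorem \ref{T1} does not attain it.

The dependence on $Z$ in Theorem \ref{T1} is strong enough to control the second moment of the gaps. Let $b_1<b_2<\dots$ be the sums of $s$ positive $k$-th powers.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1},
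\[
\sum_{b_n\le N}(b_{n+1}-b_n)^2\ll N^{1+\gamma+\eps}.
\]
\end{theorem}

For three cubes the exponent here is $10/9$, in place of the $125/108$ that follows from Daniel's work. The sum is trivially $\gg N$.

There is one situation in which a lower bound for the density does rule out huddling. Sums of $k$-th powers are closed under multiplication by $k$-th powers, and for sets of nearly full density nothing more is needed.

\begin{theorem}\label{T3}
Let $k\ge3$, and let $\calS\subseteq\N$ satisfy $m^k\calS\subseteq\calS$ for all $m\in\N$. Suppose that, for every $\eps>0$ and all large $N$, the set $\calS$ has at least $N^{1-\eps}$ elements up to $N$. Then for each $\delta>0$ there is an $\eta>0$ such that $(n,n+N^\delta]$ meets $\calS$ for all but $O(N^{1-\eta})$ integers $n\in(N,2N]$.
\end{theorem}

Hooley \cite{Hoo} and Heath-Brown \cite{HB98} have shown that sums of three cubes satisfy the density hypothesis, subject to standard conjectures on certain Hasse--Weil $L$-functions. On those conjectures, therefore, almost all intervals of length $N^\delta$ contain a sum of three cubes. For five biquadrates the density hypothesis is a theorem of Kawada and Wooley \cite{KW}, and we obtain the expected exponent unconditionally.

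\begin{theorem}\label{T4}
For each $\delta>0$ there is an $\eta>0$ with $E_{5,4}(N,N^\delta)\ll N^{1-\eta}$. Moreover, for every sufficiently large integer $n$, the interval $(n,n+n^\delta]$ contains a sum of ten positive biquadrates.
\end{theorem}

The proof of Theorem \ref{T1} is a variance estimate with diminishing ranges, as in \cite{Dan}, \cite{BW} and \cite{Ghi}. From those papers we take the plan of differencing the largest variable in a mean value from which a neighbourhood of the origin has been removed. With smooth weights, this can be done on each dyadic range of frequencies separately. The gain then has two sources, and both depend on the frequencies being essentially at most $1/Z$. First, the two smallest variables need not be of different sizes. We handle them together by the spacing theorem of Robert and Sargos \cite{RS}, applied either directly or after Poisson summation. (For a direct application to cubic sums on short arcs, see also \cite[Lemma 4.2]{DLLSZ}.) Second, at such low frequencies the differenced sums are accessible to derivative tests, which yield a saving that does not decay with $k$ when $s$ is fixed. Theorem \ref{T3} uses a different variance, in which a short Dirichlet polynomial is bounded pointwise and a long one in mean square. This device is familiar from multiplicative problems in short intervals (see \cite{MR}, for example).

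Throughout, $N$ is large and $e(z)=e^{2\pi iz}$. Estimates containing $\eps$ or $B$ are asserted for all positive values of these letters. Implied constants may depend on $s$, $k$, $\eps$, $\delta$, $B$, the set $\calS$ and the smooth functions fixed below. A quantity is \emph{negligible} if it is $O(N^{-B})$. We write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer, and $\widehat K(\beta)=\int_\R K(t)e(-\beta t)\dd t$.

\section{Scaffolding}
In \S\S2--5 we assume the hypotheses of Theorem \ref{T1}. They imply that
\begin{equation}\label{2.1}
\text{either}\quad \gamma>1/k,\qquad\text{or}\quad s=k\in\{3,4\}.
\end{equation}
Indeed, $\gamma>1/k$ means that $\tau<k-1$, and this is clear for $s<k$ because $\tau<s$. If $s=k\ge5$, then $\sigma\le1/8$ and $\theta\le\exp(-7/(8k))$. Hence $\theta^{k-3}<3/4$ and $\theta^{k-2}<3/5$, so that
\[
k-\tau\ge(1-\theta^{k-3})+2(1-\theta^{k-2})>1.
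\]

The sizes of our variables are
\[
P_1=N^{1/k},\qquad P_{j+1}=P_j^{\theta}\quad(1\le j\le s-2),\qquad P_s=P_{s-1}.
\]
By \eqref{1.1} and \eqref{1.2}, they satisfy
\begin{equation}\label{2.2}
P_{j+1}^k=P_j^{k-1+\sigma}\quad(1\le j\le s-2),\qquad
\Pi:=P_1P_2\cdots P_s=N^{1-\gamma}.
\end{equation}
Fix three smooth non-negative functions $w$, $\omega$ and $K$. The function $w$ is supported in $[1/2,2]$ and equals $1$ on $[3/4,3/2]$. The function $\omega$ is supported in $[1/2,4]$ and equals $1$ on $[1,2]$. The function $K$ is supported in $[0,1]$ and has integral $1$. Define
\[
f(\alpha;P)=\sum_{x}w(x/P)e(\alpha x^k),\qquad
v(\alpha;P)=\int_\R w(t/P)e(\alpha t^k)\dd t,
\]
and write $f_j=f(\alpha;P_j)$. Finally, put $c=(k2^k)^{-1}$.

\begin{lemma}\label{L2.1}
Let $P\ge1$. For all $\alpha$ one has $v(\alpha;P)\ll P(1+P^k|\alpha|)^{-B}$. If $|\alpha|\le cP^{1-k}$, then $f(\alpha;P)=v(\alpha;P)+O(P^{-B})$.
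\end{lemma}

\begin{proof}
The first claim follows by repeated integration by parts. Poisson summation gives
\begin{equation}\label{2.3}
f(\alpha;P)=P\sum_{m\in\mathbb Z}\int_\R w(u)e(\alpha P^ku^k-mPu)\dd u,
\end{equation}
and the term $m=0$ is $v(\alpha;P)$. If $|\alpha|\le cP^{1-k}$ and $m\ne0$, then on $[1/2,2]$ the derivative of the phase has modulus at least $|m|P/2$, while the higher derivatives are $O(P)$. The integral is therefore $O((|m|P)^{-B})$, and the second claim follows.
\end{proof}

Fix a small $\delta>0$, and suppose that
\begin{equation}\label{2.4}
N^{\gamma+\delta}\le Z\le N/10.
\end{equation}
For real $\xi$, let
\[
R(\xi)=\sum_{x_1,\dots,x_s}w(x_1/P_1)\cdots w(x_s/P_s)\,
K\Bigl(\frac{x_1^k+\dots+x_s^k-\xi}{Z}\Bigr).
\]
This vanishes unless $(\xi,\xi+Z)$ contains a sum of $s$ positive $k$-th powers. Let $R^*(\xi)$ be the same expression with the sum over $x_1$ replaced by an integral.

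Suppose that $N\le\xi\le2N+1$. We have $x_2^k+\dots+x_s^k=o(N)$, so $w(x_1/P_1)=1$ for every positive $x_1$ at which the factor $K$ is non-zero. The integral over $x_1$ is then $\gg ZP_1^{1-k}$, whence
\begin{equation}\label{2.5}
R^*(\xi)\gg Z\Pi/N\qquad(N\le\xi\le2N+1).
\end{equation}
We shall estimate the variance
\[
\Omega=\int_\R|R(\xi)-R^*(\xi)|^2\dd\xi
\]
in terms of the local mean values
\[
I_j(A)=\int_\R G_j(\alpha)\,\omega(\alpha/A)\dd\alpha,\qquad
\text{where}\quad G_j=|f_jf_{j+1}\cdots f_s|^2.
\]

\begin{lemma}\label{L2.2}
One has $\Omega\ll1+Z^2\sum_AI_1(A)$, where $A$ runs over those numbers $2^icP_s^{1-k}$, with $i=0,1,2,\dots$, that do not exceed $N^\delta/Z$.
\end{lemma}

\begin{proof}
Fourier inversion and Plancherel's theorem give
\[
\Omega=2Z^2\int_0^\infty|f_1-v(\alpha;P_1)|^2\,G_2(\alpha)\,|\widehat K(Z\alpha)|^2\dd\alpha.
\]
Since $\widehat K$ decays rapidly, the range $\alpha>N^\delta/Z$ makes a negligible contribution. For the other ranges we use Lemma \ref{L2.1}. If $\alpha\le cP_1^{1-k}$, then $f_1-v(\alpha;P_1)$ is negligible. If $cP_j^{1-k}<\alpha\le cP_{j+1}^{1-k}$ with $1\le j\le s-2$, then $P_{j+1}^k\alpha>cP_j^\sigma$ by \eqref{2.2}, so $f_{j+1}$ is negligible. There remains the range $cP_s^{1-k}<\alpha\le N^\delta/Z$. Here $v(\alpha;P_1)$ is negligible, and a dyadic dissection completes the proof.
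\end{proof}

In view of \eqref{2.4}, we may suppose from now on that
\begin{equation}\label{2.6}
cP_s^{1-k}\le A\le N^{-\gamma}.
\end{equation}
Our aim is to show that $I_1(A)\ll N^\eps A\Pi$, which is essentially the size of the diagonal contribution.

\section{Short differences}
We first put two derivative tests into a convenient form. Let $\phi$ be a smooth real function with $|\phi^{(j)}|\asymp\lambda$ on an interval of length $O(P)$, and let $S$ be the sum of $e(\phi(x))$ over the integers in that interval. When $j=2$, van der Corput's inequality \cite[Theorem 2.2]{GK} gives $S\ll P\lambda^{1/2}+\lambda^{-1/2}$. When $j\ge3$, Heath-Brown \cite[Theorem 1]{HB17} has shown that
\begin{equation}\label{3.1}
S\ll P^{1+\eps}\Bigl(\lambda^{\frac1{j(j-1)}}+P^{-\frac1{j(j-1)}}
+P^{-\frac2{j(j-1)}}\lambda^{-\frac2{j^2(j-1)}}\Bigr).
\end{equation}

\begin{lemma}\label{L3.1}
Fix an integer $l\ge3$, and put $\rho=(l^2-l+1)^{-1}$. Suppose that $P\ll T\ll P^{l-1+\rho}$, and that $|\phi^{(j)}|\asymp TP^{-j}$ on $[P/2,2P]$ for $2\le j\le l$. Then the sum of $e(\phi(x))$ over any subinterval of $[P/2,2P]$ is $O(P^{1-\rho+\eps})$.
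\end{lemma}

\begin{proof}
If $T\le P^{3/2}$, van der Corput's inequality gives the bound $O(P^{3/4})$. Otherwise, let $j$ be the least integer in $[3,l]$ with $T\le P^{j-1+\rho}$, taking $j=l$ if there is none. Then $\lambda=TP^{-j}$ satisfies $P^{-j/2}\le\lambda\ll P^{\rho-1}$. The lower bound shows that the third term in \eqref{3.1} is at most the second. The first two terms are $O(P^{-\rho})$, because $(1-\rho)/(l^2-l)=\rho$.
\end{proof}

Now let $P$ be large. Put $Y=P^\theta$ and $H=s4^kP^\sigma$, so that $HP^{k-1}\asymp Y^k$. Write $\Delta_d(x)=(x+d)^k-x^k$, and define
\[
F(\alpha;P)=\sum_{|d|\le H}\sum_x w(x/P)\,w((x+d)/P)\,e(\alpha\Delta_d(x)).
\]
The term $d=0$ has order $P$, and the next lemma shows that the whole sum is rarely much larger. Part (ii) is a variant of estimates of Vaughan (see \cite{Vau85} and \cite[Lemma 1]{Vau86}). We arrange its proof as in \cite[Lemma 4.1]{DLLSZ}.

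\begin{lemma}\label{L3.2}
Suppose that $\frac12cP^{1-k}\le\alpha\le1$.
\begin{enumerate}
\item[(i)] If $\sigma>2^{2-k}$ and $\alpha\le4P^{r-k}$, then $F(\alpha;P)\ll P^{1+\eps}$.
\item[(ii)] If $\sigma=2^{2-k}$, then either $F(\alpha;P)\ll P^{1+\eps}$, or there are coprime positive integers $a$ and $q$ such that
\[
V:=q+Y^k|q\alpha-a|\le P\qquad\text{and}\qquad
F(\alpha;P)\ll P^{1+\sigma+\eps}V^{-\sigma}.
\]
In the latter case $a\le2q\alpha$, and in particular $\alpha\ge1/(2P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_d$ be the largest modulus of the sum of $e(\alpha\Delta_d(x))$ over a subinterval of $[P/2,2P]$. The terms $d$ and $-d$ in $F$ are conjugate, so partial summation gives
\[
F(\alpha;P)\ll P+\sum_{1\le d\le H}S_d.
\]
For $1\le d\le H$, put $T_d=\alpha dP^{k-1}$. Then $T_d\gg d$, and on $[P/2,2P]$ we have
\[
\alpha\Delta_d^{(j)}(x)\asymp T_dP^{-j}\qquad(1\le j\le k-1).
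\]
Choose a constant $c_1>0$ so small that $\alpha\Delta_d'(x)\le1/2$ whenever $T_d\le c_1P$. For such $d$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $S_d\ll P/T_d\ll P/d$. These values of $d$ therefore contribute $O(P\log P)$.

In case (i), we see from \eqref{1.1} that $k\ge5$, that $3\le r\le k-1$, and that $\sigma=(r^2-r+1)^{-1}$. Each remaining $d$ satisfies $P\ll T_d\ll P^{r-1+\sigma}$. Lemma \ref{L3.1} gives $S_d\ll P^{1-\sigma+\eps}$, and summation over $d$ proves (i).

In case (ii), we may suppose that $T_d>c_1P$ for some $d\le H$, and hence that
\begin{equation}\label{3.2}
\alpha Y^k\gg P.
\end{equation}
Put $J=2^{k-2}=1/\sigma$. The polynomial $\Delta_d$ has degree $k-1$ and leading coefficient $kd$. Applying Weyl differencing $k-2$ times (see \cite[Lemma 2.3]{Vau97}), we obtain
\[
S_d^J\ll P^{J-1}+P^{J-k+1}\sum_{1\le h_1,\dots,h_{k-2}\le2P}
\min\{P,\|k!\,dh_1\cdots h_{k-2}\alpha\|^{-1}\}.
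\]
Let $L=k!\,H(2P)^{k-2}$, so that $LP\asymp Y^k$. By H\"older's inequality and the divisor bound,
\begin{equation}\label{3.3}
\Bigl(\sum_{1\le d\le H}S_d\Bigr)^J\ll H^JP^{J-1}
+H^{J-1}P^{J-k+1+\eps}\sum_{1\le n\le L}\min\{P,\|n\alpha\|^{-1}\}.
\end{equation}

By Dirichlet's theorem, there are coprime integers $a\ge0$ and $1\le q\le2L$ with $|q\alpha-a|\le1/(2L)$. Put $V=q+Y^k|q\alpha-a|$. If $n\le L$ and $q\nmid n$, then $\|n\alpha\|\ge\frac12\|na/q\|$. Such $n$ contribute
\[
\ll(L/q+1)\,q\log(2q)\ll L\log P
\]
to the last sum in \eqref{3.3}. If $n=jq\le L$, then $\|n\alpha\|=j|q\alpha-a|$. These $n$ contribute
\[
\ll\min\{LP/q,\ |q\alpha-a|^{-1}\log P\}\ll Y^kV^{-1}\log P.
\]
The right side of \eqref{3.3} is thus $O(H^JP^{J+\eps}(P^{-1}+V^{-1}))$, and so
\[
F(\alpha;P)\ll P^{1+\eps}+P^{1+\sigma+\eps}V^{-\sigma}.
\]
If $V>P$, the first alternative holds. It also holds if $a=0$, since then $V\gg P$ by \eqref{3.2}. Otherwise we have the second alternative. In that case $|q\alpha-a|\le PY^{-k}\le1/2$, so $q\alpha\ge a/2$.
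\end{proof}

\section{A pair of equals}
We turn to the two smallest variables. Fix a real number $\kappa\ne0,1$. Robert and Sargos \cite[Theorem 2]{RS} proved that, for $M\ge2$ and $\zeta>0$, the inequality
\[
|m_1^\kappa+m_2^\kappa-m_3^\kappa-m_4^\kappa|\le\zeta M^\kappa
\]
has $O(M^{2+\eps}+\zeta M^{4+\eps})$ solutions in integers $m_i\in(M,2M]$. Consequently, if $M\gg1$ and $U>0$, and if the coefficients $z_m\ll1$ are supported on $m\asymp M$, then
\begin{equation}\label{4.1}
\int_{-U}^{U}\Bigl|\sum_m z_me(\beta m^\kappa)\Bigr|^4\dd\beta
\ll M^\eps(UM^2+M^{4-\kappa}).
\end{equation}
To see this, split the sum into $O(1)$ dyadic blocks, and majorise the indicator function of $[-U,U]$ by a multiple of a Fej\'er kernel whose Fourier transform is $O(U)$ and is supported in $[-1/U,1/U]$. Then take $\zeta=U^{-1}M^{-\kappa}$. For bounded $M$ the estimate is trivial.

The last term in \eqref{4.1} accounts for a possible peak at the origin. For our smooth sum, it can be discarded once we are away from that peak.

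\begin{lemma}\label{L4.1}
For $A$ as in \eqref{2.6}, one has $I_{s-1}(A)\ll AP_s^{2+\eps}$.
\end{lemma}

\begin{proof}
Write $P=P_s$. We must bound the integral of $|f(\alpha;P)|^4$ over $[A/2,4A]$. By \eqref{4.1} with $\kappa=k$, it is $O(P^\eps(AP^2+P^{4-k}))$, and this suffices when $A\ge P^{2-k}$.

Suppose then that $A<P^{2-k}$, and put
\[
M=AP^{k-1},\qquad T=AP^k=MP.
\]
Thus $c\le M<P$. Let $A/2\le\alpha\le4A$. The phase in \eqref{2.3} is $\alpha P^k(u^k-\mu u)$, where $\mu=m/(\alpha P^{k-1})$. If $\mu$ lies outside $\mathcal J=[k4^{1-k},k4^{k-1}]$, then $|ku^{k-1}-\mu|\gg1+|\mu|$ on the support of $w$. Two integrations by parts show that these terms contribute $O(PMT^{-2})=O(1)$ to $f(\alpha;P)$.

If $\mu\in\mathcal J$, the phase has a non-degenerate stationary point at $u_0=(\mu/k)^{1/(k-1)}\in[1/4,4]$. Its value there is $-\beta m^\kappa$, where
\[
\kappa=\frac{k}{k-1},\qquad \beta=(k-1)k^{-\kappa}\alpha^{-1/(k-1)}.
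\]
By stationary phase \cite[Theorem 7.7.5]{Hor}, uniformly for $\mu\in\mathcal J$, the integral in \eqref{2.3} equals
\[
(\alpha P^k)^{-1/2}\Psi(\mu)e(-\beta m^\kappa)+O(T^{-3/2}),\qquad
\Psi(\mu)=\frac{e(1/8)\,w(u_0)}{(k(k-1)u_0^{k-2})^{1/2}}.
\]
Here $\Psi$ is a fixed smooth function supported in the interior of $\mathcal J$. There are $O(M)$ terms with $\mu\in\mathcal J$, so their errors contribute $O(PMT^{-3/2})=O(1)$ to $f(\alpha;P)$.

By Fourier inversion in $\log\mu$, we have $\Psi(\mu)=\int_\R\psi(t)\mu^{it}\dd t$ for $\mu>0$, with $\psi$ a Schwartz function. Let $\mathcal M$ be the set of integers in $[\frac12k4^{1-k}M,\,k4^kM]$. This set is independent of $\alpha$, and contains every $m$ with $\mu\in\mathcal J$. Hence
\[
f(\alpha;P)\ll1+PT^{-1/2}\int_\R|\psi(t)|\,
\Bigl|\sum_{m\in\mathcal M}m^{it}e(-\beta m^\kappa)\Bigr|\dd t.
\]
Put $U=A^{-1/(k-1)}$. Then $\beta\asymp U$ and $|\mathrm d\alpha/\mathrm d\beta|\asymp A/U$, while $UM^\kappa=T$. Minkowski's inequality and \eqref{4.1} now give
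\begin{align*}
I_{s-1}(A)&\ll A+\frac{P^{4+\eps}}{T^2}\cdot\frac AU\,(UM^2+M^{4-\kappa})\\
&=A+AP^{2+\eps}(1+M/P).
\end{align*}
Since $M<P$, the lemma follows.
\end{proof}

\section{The peeling of the large variables}
We now remove the variables $x_1,\dots,x_{s-2}$ one at a time. The first step is to show that only short differences matter.

\begin{lemma}\label{L5.1}
Let $1\le j\le s-2$, and let $A$ satisfy \eqref{2.6}. Then
\[
I_j(A)=\int_\R F(\alpha;P_j)\,G_{j+1}(\alpha)\,\omega(\alpha/A)\dd\alpha+O(N^{-B}).
\]
\end{lemma}

\begin{proof}
Write $P=P_j$ and $Y=P_{j+1}$. The difference $|f_j|^2-F(\alpha;P)$ involves only the frequencies $\Delta_d(x)$ with $|d|>H$ and $x,x+d\ge P/2$. For these,
\[
|\Delta_d(x)|\ge kH(P/2)^{k-1}\ge2s(2Y)^k.
\]
The frequencies of $G_{j+1}$ have modulus at most $s(2Y)^k$. Hence $(|f_j|^2-F)G_{j+1}$ is a sum of $O(N^{2s})$ terms $e(\alpha n)$, with bounded coefficients and $|n|\ge Y^k$. Each term contributes $O(A|\widehat\omega(-An)|)$ to the integral. This is negligible, because $AY^k\ge cP^\sigma$ by \eqref{2.2} and \eqref{2.6}.
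\end{proof}

\begin{lemma}\label{L5.2}
Let $1\le j\le s-2$, and let $A$ satisfy \eqref{2.6}. Unless $j=1$ and $s=k\in\{3,4\}$, one has
\[
I_j(A)\ll P_j^{1+\eps}I_{j+1}(A)+N^{-B}.
\]
\end{lemma}

\begin{proof}
On the support of $\omega(\alpha/A)$ we have $\frac12cP_j^{1-k}\le\alpha\le4N^{-\gamma}$. Suppose first that $\gamma>1/k$. Then $\alpha<1/(2P_j)$. Also $\tau<r$, so that
\[
\alpha\le4P_1^{\tau-k}\le4P_j^{r-k}.
\]
Whichever part of Lemma \ref{L3.2} applies, we obtain $F(\alpha;P_j)\ll P_j^{1+\eps}$.

By \eqref{2.1}, the only other case is that in which $s=k=4$ and $j=2$. Here $\sigma=1/4$, $P_2=P_1^{104/128}$ and $N^\gamma=P_1^{111/128}$. Thus $\alpha<1/(2P_2)$, and Lemma \ref{L3.2}(ii) gives the same bound. Since $G_{j+1}\ge0$, the conclusion follows from Lemma \ref{L5.1}.
\end{proof}

In the two excluded cases, the range of integration is long enough to meet major arcs other than the one at the origin. Their denominators are large, however, and classical estimates dispose of them.

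\begin{lemma}\label{L5.3}
Let $s=k\in\{3,4\}$, and let $A$ satisfy \eqref{2.6}. Then
\[
I_1(A)\ll P_1^{1+\eps}I_2(A)+A\Pi.
\]
\end{lemma}

\begin{proof}
Write $X=P_1$ and $Y=P_2$, and note that $\sigma=2^{2-k}$. Let $U$ run over the powers of $2$ in $[1,X]$. Let $\grM(U)$ be the set of $\alpha\in[A/2,4A]$ for which there are coprime positive integers $a$ and $q$ with
\[
U\le q+Y^k|q\alpha-a|<2U.
\]
Lemmas \ref{L3.2}(ii) and \ref{L5.1} show that
\begin{equation}\label{5.1}
I_1(A)\ll X^{1+\eps}I_2(A)+X^\eps\sum_U W(U)+N^{-B},
\end{equation}
where
\[
W(U)=X^{1+\sigma}U^{-\sigma}\int_{\grM(U)}G_2(\alpha)\dd\alpha.
\]

For $\alpha\in\grM(U)$ we have $|q\alpha-a|\le1/2$, and hence $1\le a\le8qA$. It follows that $q\gg N^\gamma$, and also that
\begin{equation}\label{5.2}
\operatorname{meas}\grM(U)\ll\sum_{q<2U}qA\cdot\frac{U}{qY^k}\ll AU^2Y^{-k}.
\end{equation}
Put $V_j=q+P_j^k|q\alpha-a|$. The standard major arc estimates \cite[Theorems 4.1 and 4.2, and Lemma 2.8]{Vau97}, with partial summation, give
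\begin{equation}\label{5.3}
f_j\ll P_jV_j^{-1/k}+V_j^{1/2+\eps}.
\end{equation}
Here $V_2\asymp U$, and $q\le V_j\ll X$ for $j\ge2$.

Suppose that $k=3$. Then $Y=X^{5/6}\ge U^{5/6}$, so \eqref{5.3} yields $f_2=f_3\ll Y^{1+\eps}U^{-1/3}$. By \eqref{5.2},
\[
W(U)\ll X^{3/2+\eps}U^{-1/2}\cdot Y^4U^{-4/3}\cdot AU^2Y^{-3}
=AX^{3/2+\eps}YU^{1/6}\ll AX^{5/2+\eps}.
\]
In this case $\Pi=X^{8/3}$.

Suppose that $k=4$. Then $Y=X^{13/16}\ge U^{3/4}$, so $f_2\ll Y^{1+\eps}U^{-1/4}$. Moreover $P_3=X^{169/256}$ and $q\gg X^{111/128}$, whence
\[
f_3=f_4\ll X^{227/512}+X^{1/2+\eps}\ll X^{1/2+\eps}.
\]
Therefore
\[
W(U)\ll X^{5/4+\eps}U^{-1/4}\cdot Y^2U^{-1/2}X^2\cdot AU^2Y^{-4}
\ll AX^{9/2+\eps}Y^{-2}=AX^{23/8+\eps}.
\]
In this case $\Pi=X^{401/128}$.

In both cases $W(U)$ is smaller than $A\Pi$ by a fixed power of $X$. The lemma now follows from \eqref{5.1}.
\end{proof}

We apply Lemma \ref{L5.2} or Lemma \ref{L5.3} for $j=1,\dots,s-2$ in turn, and finish with Lemma \ref{L4.1}. The outcome is that $I_1(A)\ll N^\eps A\Pi$ throughout the range \eqref{2.6}. By Lemma \ref{L2.2}, we conclude that
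\begin{equation}\label{5.4}
\Omega\ll N^{\delta+\eps}Z\Pi
\end{equation}
whenever $Z$ satisfies \eqref{2.4}.

\section{The dispersal of clusters}
This section prepares for Theorem \ref{T3}. We take a dense block of $\calS$, whose elements may be badly clustered, and show that its dilates by $k$-th powers are evenly spread.

\begin{lemma}\label{L6.1}
Let $\calS$ be as in Theorem \ref{T3}, and let $0<\delta<1$. There is an $\eta>0$ such that the set of $\xi\in[N,3N]$ with $\calS\cap(\xi,\xi+\frac12N^\delta]=\emptyset$ has measure $O(N^{1-\eta})$.
\end{lemma}

\begin{proof}
Put
\[
l=\lceil2k/\delta\rceil+1,\qquad \rho=(l^2-l+1)^{-1},\qquad \eta=\rho\delta/(4k).
\]
By the density hypothesis and a dyadic dissection, there is an $L\le N^{1-\delta/2}$ such that $\calA=\calS\cap(L,2L]$ has at least $N^{1-\delta/2-\eta}$ elements. In particular, $L\gg N^{1-\delta/2-\eta}$ and $L/|\calA|\le N^\eta$. Let
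\[
M=(N/L)^{1/k},\qquad T=12N^{1-\delta}.
\]
Then $M\ge N^{\delta/(2k)}$, and $T\le L$ for large $N$.

For real $y$, define
\[
Q(y)=\sum_{a\in\calA}\sum_m w(m/M)\,K\bigl(T(\log(m^ka)-y)\bigr),
\]
and let $Q^*(y)$ be the same expression with the sum over $m$ replaced by an integral. Suppose that $\xi=e^y\in[N,3N]$. If $Q(y)\ne0$, then some $m^ka\in\calS$ lies in $(\xi,\xi e^{1/T})$, and this interval is contained in $(\xi,\xi+\frac12N^\delta]$. Furthermore, wherever the factor $K$ is non-zero we have $\frac12\le(m/M)^k\le3e^{1/T}$, so that $w(m/M)=1$. Hence
\begin{equation}\label{6.1}
Q^*(y)\gg|\calA|M/T\qquad(N\le e^y\le3N).
\end{equation}

Next, put
\[
C(t)=\sum_{a\in\calA}e(t\log a),\qquad D(t)=\sum_m w(m/M)e(kt\log m),
\]
and let $D^*(t)$ be the integral corresponding to $D(t)$. Plancherel's theorem gives
\begin{equation}\label{6.2}
\int_\R|Q-Q^*|^2\dd y=T^{-2}\int_\R|C(t)|^2\,|D(t)-D^*(t)|^2\,|\widehat K(t/T)|^2\dd t.
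\end{equation}
The range $|t|>N$ makes a negligible contribution. When $|t|\le M/(4k)$, the derivative of $kt\log m$ has modulus at most $1/2$ on $[M/2,2M]$. The argument of Lemma \ref{L2.1} then shows that $D(t)-D^*(t)\ll1$. When $M/(4k)<|t|\le N$, integration by parts gives $D^*(t)\ll M/|t|\ll1$. Also, since $N\le M^{l-1}$, Lemma \ref{L3.1} and partial summation give $D(t)\ll M^{1-\rho/2}$. Thus $D(t)-D^*(t)\ll M^{1-\rho/2}$ for all $|t|\le N$.

For each $y$ there are $O(L/T)$ elements $a\in\calA$ with $0<\log a-y<1/T$. A second application of Plancherel's theorem therefore yields
\[
T^{-2}\int_\R|C(t)\widehat K(t/T)|^2\dd t
=\int_\R\Bigl(\sum_{a\in\calA}K(T(\log a-y))\Bigr)^2\dd y\ll\frac{L|\calA|}{T^2}.
\]
So the integral \eqref{6.2} is $O(M^{2-\rho}L|\calA|T^{-2})$. By \eqref{6.1}, the set of $y\in[\log N,\log3N]$ with $Q(y)=0$ has measure
\[
\ll M^{-\rho}L/|\calA|\le N^{-2\eta}N^\eta=N^{-\eta}.
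\]
The substitution $\xi=e^y$ completes the proof.
\end{proof}

\section{Counting the gaps}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $Z$ satisfies \eqref{2.4}. If $n$ is counted by $E_{s,k}(N,2Z)$, then $R(\xi)=0$ for all $\xi\in[n,n+1)$. Hence \eqref{2.5} and \eqref{5.4} give
\[
E_{s,k}(N,2Z)\,(Z\Pi/N)^2\ll\Omega\ll N^{\delta+\eps}Z\Pi.
\]
Since $\Pi=N^{1-\gamma}$, we obtain
\[
E_{s,k}(N,2Z)\ll N^{1+\gamma+\delta+\eps}Z^{-1}.
\]
This bound is trivial for $0<Z<N^{\gamma+\delta}$. For $Z>N/10$ the left side vanishes, because the gaps between the numbers $x^k+s-1$ up to $3N$ are $O(N^{1-1/k})$. As $\delta$ may be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Z$ be a positive integer with $Z\le N$, and suppose that $N<b_n\le2N$ and $b_{n+1}-b_n>2Z$. Each of the $Z$ integers $m\in[b_n,b_n+Z)$ is then counted by $E_{s,k}(N,Z)$ or by $E_{s,k}(2N,Z)$, and different gaps give different integers $m$. By Theorem \ref{T1}, there are $O(N^{1+\gamma+\eps}Z^{-2})$ such gaps. Those with length in $(2Z,4Z]$ therefore contribute $O(N^{1+\gamma+\eps})$ to
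\[
\sum_{N<b_n\le2N}(b_{n+1}-b_n)^2.
\]
Gaps of length at most $2$ contribute $O(N)$, and for large $N$ no gap here exceeds $N$. We let $Z$ run through the $O(\log N)$ powers of $2$ in $[1,N]$, and then sum over dyadic ranges of $b_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $\delta<1$. If $N<n\le2N$ and $(n,n+N^\delta]$ misses $\calS$, then so does $(\xi,\xi+\frac12N^\delta]$ for every $\xi\in[n,n+1)$. By Lemma \ref{L6.1}, there are $O(N^{1-\eta})$ such integers $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\calS$ be the set of positive integers that are sums of five fourth powers of integers. Kawada and Wooley \cite[Theorem 1]{KW} showed that $\calS$ has $\gg N(\log N)^{-1-\eps}$ elements up to $N$. We may therefore apply Theorem \ref{T3}, with $k=4$ and with $\delta/2$ in place of $\delta$. Replacing any zero summands by ones increases an element of $\calS$ by at most $4$, and the first assertion follows.

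For the second, apply the first with $N=n/3$ and with $\delta/2$ in place of $\delta$. Put $Z=N^{\delta/2}$. For all but $o(n)$ integers $m\in(n/3,2n/3)$, the interval $(m,m+Z]$ contains a sum of five positive biquadrates. The map $m\mapsto n-m$ permutes the integers of $(n/3,2n/3)$, so for some $m$ both $m$ and $n-m$ have this property. Adding the two sums gives a sum of ten positive biquadrates in $(n,n+2Z]$, and $2Z\le n^\delta$ for large $n$.
\end{proof}

\end{document}
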